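\documentclass[]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A Short Proof of the Starplus Threshold in Semi-Random Hypergraph Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every round of the semi-random hypergraph process, a player receives a random set of $r$ vertices out of $n$ and completes it to an edge of size $s$. Behague, Pra{\l}at and Ruci\'nski asked how long it takes to create a fixed hypergraph in this way when $2\le r<s$. Their main theorem gives the exact threshold for a large class of hypergraphs, called starpluses.

We give a short proof of this theorem which needs nothing from the theory of random graphs. A greedy strategy is shown, by one union bound, to succeed with probability bounded away from zero, and is then repeated. The same argument yields their upper bound for all cliques.
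\end{abstract}

\section{Introduction}

The \textbf{semi-random graph process}, proposed by Peleg Michaeli, was introduced in~\cite{BHKPSS}. This note concerns its version for hypergraphs, defined in~\cite{BMPR} and investigated further in~\cite{MPS,BPR}.

Let $1\le r<s$ be fixed integers. The game is played on the vertex set $[n]=\{1,\dots,n\}$, and initially there are no edges. In round $t$ the player is presented with a set $U_t\in\binom{[n]}r$, drawn uniformly and independently of the past, and must add an $s$-element edge $e_t\supseteq U_t$. Edges may be repeated. We write $G_t$ for the $s$-uniform hypergraph, or \textbf{$s$-graph}, with edges $e_1,\dots,e_t$. A \textbf{strategy} is a rule for choosing $e_t$ given $U_1,\dots,U_t$.

For a fixed $s$-graph $H$, we write $H\subseteq G_t$ if $G_t$ contains a copy of $H$. Given a function $T=T(n)$, the notation $\tau^{(r)}(H)\le T$ means that some strategy achieves $\Prob(H\subseteq G_t)\to1$ whenever $t/T\to\infty$. The notation $\tau^{(r)}(H)\ge T$ means that every strategy has $\Prob(H\subseteq G_t)\to0$ whenever $t/T\to0$. If both hold, then $T$ is a \textbf{threshold} and we write $\tau^{(r)}(H)=T$. Throughout, $n$ is large, and implicit constants depend only on $H$, $r$ and $s$.

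For $r=1$, Behague, Marbach, Pra{\l}at and Ruci\'nski~\cite{BMPR} expressed the threshold of every $H$ in terms of its degeneracy. For $r\ge2$, Behague, Pra{\l}at and Ruci\'nski~\cite{BPR} obtained a general lower bound, proved that it is attained by a large class of starpluses, and gave an upper bound for cliques. We reprove these three theorems in full. The results of~\cite{BPR} on paths and cycles are not considered here.

\section{Results}

The three theorems below are due to the authors of~\cite{BPR}, and we quote them by their numbers in the arXiv version. What is new is the proof of the two upper bounds.

\subsection{Lower bound}

The lower bound is \cite[Theorem 2]{BPR}. For completeness, Section~\ref{sec:lower} gives the first moment argument of~\cite{BPR}, with its induction replaced by a direct count.

\begin{restatable}{theorem}{lowerbound}\label{thm:lower}
Every $s$-graph $H$ with $k$ vertices and $m\ge1$ edges satisfies
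$$\tau^{(r)}(H)\ge n^{r-(k-s+r)/m}.$$
\end{restatable}

\subsection{A matching upper bound for starpluses}

An \textbf{$(s,s-r)$-starplus} is an $s$-graph $H$ with a distinguished set $C$ of $s-r$ vertices, its \textbf{center}. The edges containing $C$ are the \textbf{rays}. The other edges form the \textbf{cap}, and their number is the \textbf{excess}. The \textbf{flower} of $H$ is the $r$-graph on $V(H)\setminus C$ whose edges are the sets $e\setminus C$, where $e$ is a ray.

For an $r$-graph $F$ with $v_F$ vertices and $e_F\ge1$ edges, put $g(F)=(e_F-1)/(v_F-r)$ if $e_F\ge2$, and $g(F)=1/r$ if $e_F=1$. We say that $F$ is \textbf{edge-balanced} if none of its sub-$r$-graphs with at least one edge has a larger value of $g$. The following is the main result of~\cite{BPR}, where it is Theorem 4.

\begin{restatable}{theorem}{starplus}\label{thm:starplus}
Let $2\le r<s<k$. Suppose that a $k$-vertex $(s,s-r)$-starplus $H$ has $\lambda_1\ge2$ rays, excess $\lambda_2\ge0$, and an edge-balanced flower. If
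\begin{equation}\label{eq:starplus}
\frac{\lambda_1+\lambda_2}{\lambda_1-1}\le\frac{k-s+r}{k-s},
\end{equation}
then
$$\tau^{(r)}(H)=n^{r-\frac{k-s+r}{\lambda_1+\lambda_2}}.$$
\end{restatable}

The conditions $k>s$ and $\lambda_1\ge2$ only say that the fractions in~\eqref{eq:starplus} are defined.

We keep the basic plan of~\cite{BPR}, an early form of which appears in a preprint version of~\cite{BMPR}. The player fixes the center, first creates rays, and then adds a cap to one of the resulting flowers. The difficulty is that two flowers with $r$ common vertices may compete for the same random set. In~\cite{BPR} it is overcome by finding, with high probability, a large family of flowers that do not compete. This uses a hypergraph version of a theorem on edge-disjoint copies in random graphs \cite[Theorem 3.29]{JLR}, a transfer between three random models, and a deletion argument. A second moment calculation then finds a cap. The cases $\lambda_2=0$, strict inequality in~\eqref{eq:starplus}, and equality in~\eqref{eq:starplus} require different choices of parameters.

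In Section~\ref{sec:starplus} we avoid all of these steps by aiming only at a constant probability of success. A potential copy of $H$ is called a winner if all the random sets it needs arrive, while no other copy competes with it or is equally lucky. There is at most one winner, so the probability that a winner exists is a sum over the potential copies. Each term is estimated by a union bound.

The general devices that we use are not new. Exposing randomness in several rounds and placing vertices in separate classes are standard (see~\cite{JLR}). Adding up the probabilities of being the unique solution is familiar from the isolation argument of Valiant and Vazirani~\cite{VV}. Amplification by independent repetition is the idea behind the theorem of Bollob\'as and Thomason~\cite{BT}, and is used for a semi-random process in~\cite{AK}.

\subsection{An upper bound for cliques}

Let $K_k^{(s)}$ be the complete $s$-graph on $k$ vertices.

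\begin{restatable}{theorem}{cliques}\label{thm:cliques}
Let $2\le r<s\le k$ and $0\le\ell\le k-r$, and put $d=\bigl(\binom ks-\binom\ell s\bigr)/(k-\ell)$. If
\begin{equation}\label{eq:cliques}
\sum_{j=1}^r\binom\ell{s-j}\left[\binom{k-\ell}j-\binom rj\right]\ge d\,(k-\ell-r),
\end{equation}
then $\tau^{(r)}(K_k^{(s)})\le n^{r-1/d}$.
\end{restatable}

Condition~\eqref{eq:cliques} always holds for $\ell=k-r$, when both sides vanish. Taking the least $\ell$ for which it holds gives \cite[Theorem 7]{BPR}. The proof in~\cite{BPR} is a separate second moment argument, given in outline for general $r$ and $s$. In Section~\ref{sec:cliques} we use the same partition of the edges and the same induction on $k$, but all the probability comes from the lemma that proves Theorem~\ref{thm:starplus}.

\subsection{Probabilistic tools}\label{sec:tools}

We need two elementary facts. First, consider $b$ consecutive rounds and let $q=1/\binom nr$. A given $r$-set is presented in at least one of them with probability $p=1-(1-q)^b$. For two distinct $r$-sets,
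\begin{equation}\label{eq:two}
\Prob(\text{both are presented})=2p-1+(1-2q)^b\le 2p-1+(1-p)^2=p^2.
\end{equation}

Second, for $T=T(n)\ge1$, say that $H$ \textbf{can be built in time $T$} if there are constants $c,K>0$ and a strategy which creates a copy of $H$ within $\lceil KT\rceil$ rounds with probability at least $c$. Then
\begin{equation}\label{eq:repeat}
\tau^{(r)}(H)\le T.
\end{equation}
Indeed, let the player restart this strategy every $\lceil KT\rceil$ rounds, ignoring all earlier edges. The attempts are independent, so $\Prob(H\not\subseteq G_t)\le(1-c)^{\lfloor t/\lceil KT\rceil\rfloor}$, which tends to $0$ when $t/T\to\infty$.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We recall the statement.

\lowerbound*

\begin{proof}
If $H\subseteq G_t$, then there are rounds $i_1<\dots<i_m\le t$ and a $k$-set containing $e_{i_1}$ as well as $U_{i_2},\dots,U_{i_m}$. Fix these rounds and condition on the process up to the end of round $i_1$. At most $n^{k-s}$ sets of size $k$ contain $e_{i_1}$. Each of them contains $U_{i_2},\dots,U_{i_m}$ with probability $\bigl(\binom kr/\binom nr\bigr)^{m-1}\le(k/n)^{r(m-1)}$. Hence, for any strategy,
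$$\Prob(H\subseteq G_t)\le t^mn^{k-s}\left(\frac kn\right)^{r(m-1)}=k^{r(m-1)}\left(\frac t{n^{r-(k-s+r)/m}}\right)^m.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm:starplus}}\label{sec:starplus}

Let $H$ be an $s$-graph whose vertex set is partitioned into two sets $L$ and $W$. Call an edge $e$ \textbf{light} if $1\le|e\cap W|\le r$, and \textbf{heavy} if $|e\cap W|>r$. For $S\subseteq W$, let $a(S)$ be the number of light edges $e$ with $e\cap W\subseteq S$. In the case of a starplus, $L$ will be the center, the light edges will be the rays, and the heavy edges will form the cap.

\begin{lemma}\label{lem:main}
Let $v=|W|\ge r$, let $m\ge1$ be the number of edges meeting $W$, and put $d=m/v$. Suppose that every $S\subseteq W$ satisfies
\begin{align}
a(S)&\le d\,|S| &&\text{if }|S|<r,\tag{A}\label{A}\\
a(W)-a(S)&\ge d\,|W\setminus S| &&\text{if }|S|\ge r.\tag{B}\label{B}
\end{align}
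Then $d\ge1/r$. Moreover, for any injection $\varphi_0:L\to[n]$, the player can achieve the following in $O(n^{r-1/d})$ rounds with probability $\Omega(1)$: for some injection $\varphi:V(H)\to[n]$ extending $\varphi_0$, the edge $\varphi(e)$ is created for every edge $e$ of $H$ meeting $W$.
\end{lemma}

\begin{proof}
Take an $r$-set $S\subseteq W$ with $a(S)\ge1$, or any $r$-set in $W$ if there are no light edges. Then~\eqref{B} gives $m-1\ge d(v-r)=m-dr$, so $d\ge1/r$.

\medskip\noindent\emph{The set-up.}
Let $b=\lceil n^{r-1/d}\rceil$. The probability that a given $r$-set is presented during $b$ rounds is $p\sim b/\binom nr=\Theta(n^{-1/d})$. Let $N=\lfloor\varepsilon n\rfloor$, where the constant $\varepsilon>0$ is so small that $vN+|L|\le n$ and
$$x:=Np^d\le2^{-v-1}.$$
Note that $x=\Omega(1)$. Choose disjoint $N$-sets $X_w\subseteq[n]\setminus\varphi_0(L)$, one for each $w\in W$. A \textbf{candidate} is a map $\varphi:V(H)\to[n]$ which extends $\varphi_0$ and has $\varphi(w)\in X_w$ for all $w\in W$. There are $N^v$ candidates and all are injective. Two candidates map a set of vertices onto the same image if and only if they agree at each of its vertices.

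For every light edge $e$, fix an $r$-set $T_e$ with $e\cap W\subseteq T_e\subseteq e$. For every heavy edge $e$, fix an $r$-set $T_e\subseteq e\cap W$.

\medskip\noindent\emph{The strategy.}
The game consists of $m$ blocks of $b$ rounds, one block for each edge meeting $W$, with the light edges first. A candidate $\varphi$ \textbf{passes} the block of $e$ if $\varphi(T_e)$ is presented during that block. This does not depend on the player's moves.

When a set $U$ is presented in the block of $e$, the player looks for a candidate $\psi$ which has passed all earlier blocks and has $\psi(T_e)=U$. If there is one, the player takes the first, in some fixed order, and adds the edge $\psi(e)\supseteq U$. Otherwise the move is arbitrary.

\medskip\noindent\emph{Winners.}
Let $\varphi\ne\psi$ be candidates. Call $\psi$ a \textbf{rival} of $\varphi$ if either
\begin{itemize}
\item they agree on at least $r$ vertices of $W$, and $\psi$ passes the blocks of all light edges, or
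\item they agree on fewer than $r$ vertices of $W$, and $\psi$ passes all blocks.
\end{itemize}
Call $\varphi$ a \textbf{winner} if it passes all blocks and has no rival. A candidate that passes all blocks is a rival of every other candidate, so there is at most one winner.

If $\varphi$ is a winner, then the player creates $\varphi(e)$ for every $e$ meeting $W$. Indeed, $\varphi(T_e)$ is presented in the block of $e$, and $\varphi$ has passed the earlier blocks. The player therefore adds $\psi(e)$ for some $\psi$ which has passed the earlier blocks and agrees with $\varphi$ on $T_e$. If $e$ is light, then $e\subseteq T_e\cup L$, so $\psi(e)=\varphi(e)$. If $e$ is heavy, then $\psi=\varphi$, as otherwise $\psi$ would be a rival of the first kind.

\medskip\noindent\emph{The union bound.}
Fix a candidate $\varphi$. The blocks are independent, so $\varphi$ passes all of them with probability $p^m$. Let $\psi$ be another candidate, and let $S\subsetneq W$ be the set of vertices of $W$ on which the two agree. Among the blocks that $\psi$ must pass in order to be a rival, count those with $\psi(T_e)\ne\varphi(T_e)$, that is, with $T_e\cap W\not\subseteq S$. Their number is $a(W)-a(S)$ if $|S|\ge r$, and $m-a(S)$ if $|S|<r$. By~\eqref{B} and~\eqref{A} respectively, it is at least $d|W\setminus S|$. By~\eqref{eq:two}, each such block is passed by both candidates with probability at most $p^2$. Thus
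$$\Prob(\varphi\text{ passes all blocks and }\psi\text{ is its rival})\le p^{m+d|W\setminus S|}.$$
At most $N^{|W\setminus S|}$ candidates $\psi$ give the same set $S$, and so
$$\Prob(\varphi\text{ is a winner})\ge p^m\Bigl(1-\sum_{S\subsetneq W}x^{|W\setminus S|}\Bigr)\ge p^m(1-2^vx)\ge\frac{p^m}2.$$
These events are disjoint for different $\varphi$. Hence a winner exists with probability at least $N^vp^m/2=x^v/2=\Omega(1)$.
\end{proof}

We can now deduce the main theorem.

\starplus*

\begin{proof}
Let $L=C$ and $W=V(H)\setminus C$, so that $v=k-s+r$. A ray has exactly $r$ vertices in $W$, and every other edge has more. Hence $m=\lambda_1+\lambda_2$, and $a(S)$ counts the edges of the flower inside $S$. In particular $a(S)=0$ for $|S|<r$, which gives~\eqref{A}.

Put $g=(\lambda_1-1)/(v-r)$. Condition~\eqref{eq:starplus} says that $d\le g$. For $|S|\ge r$ we have $a(S)\le1+g(|S|-r)$: this is trivial if $a(S)\le1$, and otherwise holds because the flower is edge-balanced. Since $a(W)=1+g(v-r)$,
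$$a(W)-a(S)\ge g\,|W\setminus S|\ge d\,|W\setminus S|,$$
which is~\eqref{B}. By Lemma~\ref{lem:main}, $H$ can be built in time $n^{r-v/m}$. Now~\eqref{eq:repeat} gives the upper bound on $\tau^{(r)}(H)$, and Theorem~\ref{thm:lower} gives the lower bound.
\end{proof}

The two hypotheses of the theorem were used only to verify~\eqref{B}, so its conclusion holds for every starplus satisfying~\eqref{B}. This is a strictly larger class.

\begin{example}
Let $r=2$ and $s=3$. Take as the flower a $6$-cycle with a chord that creates a triangle, and as the cap any one triple of vertices of the flower. The flower has $g=3/2$ and the triangle has $g=2$, so the flower is not edge-balanced. However, $d=8/6$ and $a(W)=7$, while sets of size $2,3,4,5$ span at most $1,3,4,5$ edges of the flower, respectively. Thus~\eqref{B} holds and the threshold is $n^{5/4}$.
\end{example}

\section{Proof of Theorem~\ref{thm:cliques}}\label{sec:cliques}

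It remains to prove the bound for cliques.

\cliques*

\begin{proof}
By~\eqref{eq:repeat}, it suffices to show that $K_k^{(s)}$ can be built in time $n^{r-1/d}$. We do so by induction on $k$, for all admissible $\ell$ at once.

Let $L$ be a set of $\ell$ vertices of the clique, and let $W$ consist of the other $v=k-\ell$. Then $m=\binom ks-\binom\ell s$, so $d$ has the same meaning as in Lemma~\ref{lem:main}. Moreover, $a(S)=\alpha(|S|)$, where
$$\alpha(y)=\sum_{j=1}^r\binom\ell{s-j}\binom yj.$$
Each function $y\mapsto\binom yj$ with $j\ge1$ is convex on the nonnegative integers, since its increments $\binom y{j-1}$ are nondecreasing. So $\alpha$ is convex, with $\alpha(0)=0$ and $\alpha(v)\le m$. This gives $\alpha(y)\le y\alpha(v)/v\le dy$ for $0\le y\le v$, and hence~\eqref{A}. Condition~\eqref{B} is trivial for $S=W$. For $r\le y<v$, convexity and~\eqref{eq:cliques} give
$$\frac{\alpha(v)-\alpha(y)}{v-y}\ge\frac{\alpha(v)-\alpha(r)}{v-r}\ge d,$$
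so~\eqref{B} holds in all cases.

If $\ell<s$, which includes the base case $k=s$, then $L$ contains no edges and Lemma~\ref{lem:main} finishes the proof. Otherwise, we apply the induction hypothesis with $(k,\ell)$ replaced by $(\ell,\ell-r)$, a pair which satisfies~\eqref{eq:cliques}. It shows that $K_\ell^{(s)}$ can be built in time $n^{r-1/d'}$, where, by convexity again,
$$d'=\frac{\binom\ell s-\binom{\ell-r}s}r\le\frac{\binom ks-\binom\ell s}{k-\ell}=d.$$
The player first tries to build this smaller clique. If that succeeds, the player applies Lemma~\ref{lem:main} in fresh rounds, with $\varphi_0$ mapping $L$ onto the copy obtained. Each stage takes $O(n^{r-1/d})$ rounds and succeeds with conditional probability $\Omega(1)$.
\end{proof}

\section{Open Questions}

Lemma~\ref{lem:main} does not give the threshold of every hypergraph. For $K_6^{(3)}$ and $r=2$, Theorem~\ref{thm:cliques} with $\ell=2$ yields the bound $n^{9/5}$, whereas the threshold is reported in~\cite{BPR} to be $n^{16/9}$. In our proof every vertex of $H$ has either one possible image or linearly many, and a candidate with even one rival is discarded. Both restrictions could be relaxed.

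\begin{problem}
Can one determine $\tau^{(2)}(K_k^{(3)})$ for all $k$ by allowing the sets $X_w$ to have different orders of magnitude, and letting competing candidates share the random sets?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AK}
M.~Akhmejanova and A.~Kupavskii.
Between the semi-random process and $G(n,p)$.
arXiv:2610.33854, 2026.

\bibitem{BMPR}
N.~Behague, T.~G. Marbach, P.~Pra{\l}at, and A.~Ruci\'nski.
Subgraph games in the semi-random graph process and its generalization to hypergraphs.
\emph{Electron. J. Combin.}, 31(3):P3.30, 2024. arXiv:2105.07034.

\bibitem{BPR}
N.~Behague, P.~Pra{\l}at, and A.~Ruci\'nski.
Creating subgraphs in semi-random hypergraph games.
\emph{Electron. J. Combin.}, 33(1):P1.22, 2026. arXiv:2409.19335.

\bibitem{BHKPSS}
O.~Ben-Eliezer, D.~Hefetz, G.~Kronenberg, O.~Parczyk, C.~Shikhelman, and M.~Stojakovi\'c.
Semi-random graph process.
\emph{Random Structures Algorithms}, 56(3):648--675, 2020.

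\bibitem{BT}
B.~Bollob\'as and A.~Thomason.
Threshold functions.
\emph{Combinatorica}, 7(1):35--38, 1987.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, New York, 2000.

\bibitem{MPS}
M.~Molloy, P.~Pra{\l}at, and G.~B. Sorkin.
Perfect matchings and loose Hamilton cycles in the semirandom hypergraph model.
arXiv:2401.00559.

\bibitem{VV}
L.~G. Valiant and V.~V. Vazirani.
NP is as easy as detecting unique solutions.
\emph{Theoret. Comput. Sci.}, 47:85--93, 1986.

\end{thebibliography}

\end{document}
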